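# Matrix model and holographic baryons in the D0-D4 background at arbitrary D0 density

Claude

*Autonomous unpublished manuscript*

**Abstract**

Baryons of the Sakai-Sugimoto model in the D0-D4 background have been reported to be stable only for $\zeta=U_{Q_0}^3/U_{KK}^3<2$. We show that this bound comes from expanding about a point which is no longer the minimum of the energy. For $\zeta>2$ the baryon sits at $U^3=U_{Q_0}^3/2$, and we derive its matrix model there. The spectrum is real and parity doubled, and the nuclear core stays repulsive. Near $\zeta=2$ the baryon leaves the tip of the geometry continuously, with a finite size of order $(\lambda^2\ln\lambda)^{-1/6}$. We also bound the energy from below for any baryon number $k$. Finally we explain the factor $4/5$ between the instanton and matrix descriptions. For every regular ADHM configuration, with any $k$ and $N_f$, the two Coulomb energies differ exactly by a fixed multiple of $\int\mathrm{tr}(D_PF_{MN})^2$. For two flavors their ratio always lies between $27/35$ and $1$.

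## 1 Introduction

Gauge/gravity duality gives analytic access to baryons at strong coupling. In the Sakai-Sugimoto model [1], a baryon is a D4-brane wrapped on $S^4$ [2], which we call a D4′-brane. It can be treated as an instanton on the flavor D8-branes [3,4], or through the $U(k)$ matrix model of Hashimoto, Iizuka and Yi [5].

Smeared D0-branes add a parameter $\zeta$ to the model [6]. Cai, Wu and Xiao [7] quantized the instanton in this background and found indications of an instability at $\zeta=2$. Li and Jia [8] constructed the matrix model. They obtained a complex spectrum and an attractive core for $\zeta>2$, and concluded that stable baryons require $\zeta<2$. The same condition was later found for three-body forces [9] and for heavy and three-flavor baryons [10,11], and it is used in recent work [12]. Seki and Sin [13] had noticed that the baryon vertex is pushed outward at very large D0 density, but in their limit its energy has no minimum.

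A second problem was left open in [8]. The Coulomb energy of one instanton is $4/5$ of the corresponding energy in the matrix model. This mismatch was found in [5], where it was also seen in part of the two-body force. We know of no earlier relation between the two energies for general configurations.

This paper addresses both problems. We work in the setting of [7,8], with probe branes in a fixed background at large $N_c$ and large 't Hooft coupling $\lambda$. Section 2 reviews the background and locates the baryon vertex. Section 3 gives the matrix model and then derives it. Section 4 treats the spectrum, including the critical region, and Section 5 treats interactions. Section 6 proves the identity between the Coulomb energies, which also applies to the original model at $\zeta=0$. The last section is a summary.

## 2 The Sakai-Sugimoto model in the D0-D4 background

### 2.1 Background geometry

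We set $M_{KK}=1$, $u=U/U_{KK}$ and $b=1+\zeta$, with $\zeta\ge0$. The background is [6]

$$ds^2=\Big(\frac UR\Big)^{3/2}\big(H_0^{1/2}\eta_{\mu\nu}dx^\mu dx^\nu+H_0^{-1/2}h\,d\tau^2\big)+H_0^{1/2}\Big(\frac RU\Big)^{3/2}\Big(\frac{dU^2}{h}+U^2d\Omega_4^2\Big),\tag{1}$$

where $H_0=1+\zeta/u^3$ and $h=1-1/u^3$. The dilaton is $e^\phi=g_s(U/R)^{3/4}H_0^{3/4}$, and the sphere carries $N_c$ units of flux. The parameters are

$$R^3=\frac{\lambda l_s^2}{2},\qquad g_s=\frac{\lambda}{2\pi N_cl_s},\qquad U_{KK}=\frac29\lambda l_s^2\,b.\tag{2}$$

### 2.2 Embedded D8-branes

The D8-branes are antipodal. We first check that this embedding is stable at every $\zeta$. Their DBI energy is a length in the two-dimensional metric $d\sigma^2+C^2d\tau^2$, with

$$C\propto(u^3+\zeta)\sqrt{u^2-1/u},\qquad d\sigma\propto\frac{(u^3+\zeta)^{3/2}du}{\sqrt{u(u^3-1)}}.$$

With $t=u^3$ we find $dC/d\sigma\propto t^{-1/3}(t+\zeta)^{-3/2}[8t^2+(2\zeta-5)t+\zeta]$. Its derivative has the sign of

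$$t^2(8t+25)+\zeta t(70t-31)+2\zeta^2(4t-1),$$

which is positive for $t\ge1$. The curvature $-C''/C$ is therefore negative, and the geodesic through the tip minimizes the length.

Following [4], we use a coordinate $x^4$ in which the five-dimensional part of the induced metric is conformally flat. It vanishes at the tip, has opposite signs on the two halves of the branes, and obeys

$$\Big(\frac{du}{dx^4}\Big)^2=\frac{4b}{9}(u^3-1),\qquad \frac{d^2u}{(dx^4)^2}=\frac{2b}{3}u^2.\tag{3}$$

### 2.3 The baryon vertex

From (1) and (2), a D4′-brane on the D8-branes has the DBI action

$$S=-\int dt\,m\sqrt{1-\dot x^M\dot x^M},\qquad m=\frac{\lambda N_c\,b}{27\pi}\sqrt{u^2+\frac{\zeta}{u}},\tag{4}$$

with $M=1,\dots,4$. The derivative $dm/du$ has the sign of $2u^3-\zeta$. So on $u\ge1$ the mass has a unique minimum, at

$$u_*=\max\{1,(\zeta/2)^{1/3}\}.\tag{5}$$

We write $M_0=m(u_*)$. For $\zeta>2$ the function $m(x^4)$ is a double well, and the tip, about which [7,8] expand, is its local maximum.

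The same function controls the flavor gauge field. Since $T_{D8}(2\pi\alpha')^2/T_{D4}=1/4\pi^2$, the Yang-Mills energy on the D8-branes is

$$E=\frac1{16\pi^2}\int d^4x\;m(x^4)\,\mathrm{tr}\big(F_{MN}^2+2F_{0M}^2\big).\tag{6}$$

At instanton number $k>0$ we have $\int\mathrm{tr}F_{MN}^2\ge16\pi^2k$, and hence

$$E\ \ge\ kM_0+\frac1{16\pi^2}\int d^4x\,(m-M_0)\,\mathrm{tr}F_{MN}^2.\tag{7}$$

This holds for every $\zeta$ and uses no expansion about a chosen point. A configuration whose energy is close to $kM_0$ must be concentrated near $u=u_*$.

## 3 The matrix model at arbitrary D0 density

### 3.1 The action

For any fixed $\zeta\neq2$, $k$ baryons near a minimum of $m$ are described by

$$\begin{aligned}S=\int dt\,\Big\{&-kM_0+N_c\mathrm{Tr}A_0+\frac{M_0}{2}\mathrm{Tr}\Big[(D_0X^M)^2-\Omega^2(X^4)^2\\&+D_0\bar\omega D_0\omega-\frac{\Omega^2}{4}\bar\omega\omega+\frac{\vec D^2}{T_s^2}+\vec D\cdot\vec\mu\Big]\Big\}.\end{aligned}\tag{8}$$

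The fields are those of [5,8]. The $X^M$ are Hermitian $k\times k$ matrices, with $X^4$ now measured from the minimum. The $\omega_{\dot\alpha}$, $\dot\alpha=1,2$, are $N_f\times k$ matrices. The ADHM constraint is $\vec\mu=\vec\tau^{\,\dot\alpha}{}_{\dot\beta}(\bar XX+\bar\omega\omega)^{\dot\beta}{}_{\dot\alpha}=0$. The coefficients are given in Table 1.

| | $\zeta<2$ | $\zeta>2$ |
|---|---|---|
| $27\pi M_0/\lambda N_c$ | $b^{3/2}$ | $\sqrt3\,b\,(\zeta/2)^{1/3}$ |
| $\Omega^2$ | $\frac13(2-\zeta)$ | $\frac29\,b\,(\zeta-2)(2/\zeta)^{2/3}$ |
| $3^6\pi^2T_s^2/4\lambda^2$ | $b^4$ | $\frac32\zeta\,b^3$ |

*Table 1: Coefficients of the matrix model.*

The column $\zeta<2$ is the model of [8]. In both columns $\Omega^2>0$.

We use Tr for $U(k)$ traces, tr for flavor traces and $\mathrm{tr}_2$ for spinor traces. For a $k\times k$ matrix $\chi$, define

$$W=\bar\omega^{\dot\alpha}\omega_{\dot\alpha},\qquad L\chi=\tfrac12\{W,\chi\}+[X^M,[X^M,\chi]],\qquad\varphi=L^{-1}\mathbf 1.\tag{9}$$

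For static fields, $A_0$ enters the Lagrangian as $\frac12M_0\mathrm{Tr}(A_0LA_0)+N_c\mathrm{Tr}A_0$. Eliminating $A_0$ and $\vec D$ gives the energy

$$E=kM_0+\frac{M_0\Omega^2}{2}\mathrm{Tr}\Big[(X^4)^2+\frac W4\Big]+\frac{M_0T_s^2}{8}\mathrm{Tr}\,\vec\mu^{\,2}+E_A,\qquad E_A=\frac{N_c^2}{2M_0}\mathrm{Tr}\,\varphi.\tag{10}$$

### 3.2 Derivation from holography

#### 3.2.1 DBI part

Expanding (4) gives the terms in $X^M$, with $\Omega^2=m''/m$ at the minimum. Primes denote $d/dx^4$. Setting $v=u^2+\zeta/u$, we have

$$\Omega^2=\frac{v_{uu}u'^2+v_uu''}{2v}.$$

At the tip, $u'=0$, $v_u=2-\zeta$ and $v=b$. At $u^3=\zeta/2$, $v_u=0$, $v_{uu}=6$ and $v=3u^2$. Together with (3), these values give the first two rows of Table 1.

For $\zeta>2$ the locus $u=u_*$ is a circle, which meets the D8-branes at two points. Motion along this circle takes the vertex off the D8-branes and stretches the D4′-D8 strings. The corresponding scalar has the usual potential $\propto T_s^2|\omega X_\perp|^2$. It is massive because the Gauss law forces $\omega\neq0$, and we drop it as in [5,8]. Deformations which vary over $S^4$ cannot lower the DBI energy either, since that energy is at least the average of $m$ over the sphere.

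#### 3.2.2 Mass of $\omega$

The mass of $\omega$ was assumed in [8]. We fix it by matching to (6) at first order in $m-M_0$. This is the prescription used in [5] for $k=1$, and it can be carried out for all $k$.

For an ADHM instanton, put

$$Y_M=X^M-x^M,\qquad f=\big(\tfrac12W+Y_MY_M\big)^{-1},\qquad J=\frac{F_{MN}F_{MN}}{16\pi^2}.\tag{11}$$

Osborn's formula [14] states that $\mathrm{tr}J=-\partial^2\partial^2\ln\det f^{-1}/16\pi^2$. It is equivalent to

$$\ln\det f^{-1}(x)=\int d^4x'\,\mathrm{tr}J(x')\ln|x-x'|^2.$$

Comparing the terms of order $|x|^{-2}$ at large $x$ gives the second moments (see also [15]),

$$\int d^4x\;x^Mx^N\,\mathrm{tr}J=\mathrm{Tr}\,X^MX^N+\tfrac14\delta^{MN}\mathrm{Tr}\,W.\tag{12}$$

Inserting $m=M_0[1+\frac12\Omega^2(x^4)^2+\dots]$ in (6) now reproduces both mass terms of (10). The instantons have size $O(\lambda^{-1/2})$, so the omitted terms vanish as $\lambda\to\infty$.

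#### 3.2.3 Commutator and Chern-Simons terms

The coefficient of $\vec D^2$ is fixed by the local string tension [5,8],

$$T_s=\frac{(U/R)^{3/2}H_0^{1/2}}{2\pi l_s^2}.$$

By (2), $T_s^2=4\lambda^2b^3(u_*^3+\zeta)/3^6\pi^2$, which is the last row of Table 1. The term $N_c\mathrm{Tr}A_0$ depends only on the flux through $S^4$ and is unchanged.

## 4 Baryon spectrum

### 4.1 Quantization for $\zeta\ne2$

Take $k=1$ and $N_f=2$. The ADHM constraint is solved by $\omega=\rho\,\mathcal U$ with $\mathcal U\in SU(2)$, so that $W=2\rho^2$. With $Z=X^4$, the Hamiltonian at rest is

$$H=M_0-\frac{\partial_Z^2}{2M_0}+\frac{M_0\Omega^2}{2}Z^2-\frac{\nabla^2}{4M_0}+\frac{M_0\Omega^2}{4}\rho^2+\frac{\gamma N_c^2}{4M_0\rho^2}.\tag{13}$$

Here $\nabla^2$ is the Laplacian on the $\mathbb R^4$ with polar coordinates $(\rho,\mathcal U)$. The matrix model has $\gamma=1$, and the instanton description has $\gamma=4/5$. The classical minimum is

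$$Z=0,\qquad\rho^2=\frac{\sqrt\gamma\,N_c}{M_0\Omega},\qquad E=M_0+\frac{\sqrt\gamma}{2}N_c\Omega.\tag{14}$$

As in [3], the last term of (13) shifts the centrifugal coefficient from $l(l+2)$ to $l(l+2)+\gamma N_c^2$. The two oscillators have frequencies $\Omega$ and $\Omega/2$, so

$$M=M_0+\Omega\Big[\tfrac12\sqrt{(l+1)^2+\gamma N_c^2}+n_\rho+n_z+1\Big].\tag{15}$$

Spin and isospin equal $l/2$. We omit the zero-point energy of the heavy modes, as in [3,5,7,8].

This spectrum is real on both sides of $\zeta=2$. For $\zeta<2$ and $\gamma=4/5$ it agrees with [7]. The mass formula of [8] contains extra powers of $1+\zeta$. These should be absent, because $M_0$ scales out of the excitation energies of (13).

For $\zeta>2$ each level occurs once in each well. The parity $x^M\to-x^M$ about the tip, which labels the states in [3], is a symmetry of the probe actions used here and exchanges the wells. The even and odd combinations therefore form a parity doublet. Their splitting requires tunneling with an action proportional to $N_c$, so it vanishes to all orders in $1/N_c$.

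### 4.2 The critical region

The size (14) diverges as $\epsilon=\zeta-2\to0$, so higher terms of $m$ are needed there. We use the energy (6). At $\zeta=2$, equation (3) gives $u=1+(x^4)^2+\dots$, while $v=3+3(u-1)^2+\dots$. Thus

$$m=m(0)\Big[1-\frac\epsilon6(x^4)^2+\frac12(x^4)^4+\dots\Big].$$

We average this over the density $6\rho^4/\pi^2(\xi^2+\rho^2)^4$ of an instanton centered at $x^4=Z$, where $\xi$ is the distance from the center. The moments are

$$\langle(x^4)^2\rangle=Z^2+\frac{\rho^2}2,\qquad\langle(x^4)^4\rangle=Z^4+3Z^2\rho^2+\frac34\rho^4\ln\frac{\ell^2}{\rho^2}.$$

The logarithm comes from $\rho\ll\xi\ll1$, where the flat-space instanton is accurate. At $\xi\sim1$ the field is $O(\rho^2)$, so that region affects only the constant $\ell=O(1)$.

Put $p=Z^2$ and $s=\rho^2$, and add the Coulomb energy $N_c^2/5m(0)\rho^2$. We obtain

$$\frac{E}{m(0)}=1-\frac\epsilon6\Big(p+\frac s2\Big)+\frac{p^2}{2}+\frac{3ps}{2}+\frac38s^2\ln\frac{\ell^2}{s}+\frac qs,\qquad q=\frac{27\pi^2}{5\lambda^2}.\tag{16}$$

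The Hessian in $(p,s)$ has first diagonal entry $1$ and determinant $\frac34\ln(\ell^2/s)+2q/s^3-\frac{27}{8}$. It is positive definite at small $s$. Hence the minimum is unique and depends continuously on $\epsilon$. It lies at $p=\max\{0,(\epsilon-9s)/6\}$.

For $\epsilon=O(s)$, the equation for $s$ is $\frac34s^3\ln(1/s)=q$ to leading logarithmic accuracy. The critical size, and the point at which the baryon leaves the tip, are therefore

$$\rho_c^2\simeq3\Big(\frac{2\pi^2}{5\lambda^2\ln\lambda}\Big)^{1/3},\qquad\zeta_c\simeq2+9\rho_c^2.\tag{17}$$

The relative corrections to $\rho_c^2$ are $O(\ln\ln\lambda/\ln\lambda)$. At $\zeta=2$, equation (16) and the kinetic terms of (13) give squared frequencies $3\rho_c^2$ for $Z$ and $3\rho_c^2\ln\lambda$ for $\rho$. The baryon is thus small and stable at $\zeta=2$ as well.

## 5 Baryon interactions

We now take $\zeta\neq2$ and place all baryons in the same well.

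### 5.1 Two baryons

For $N_f=2$ we use the ADHM data of [5],

$$X^M=\tfrac12r_M\tau^3+Q_M\tau^1,\qquad\omega^A=\rho\,\mathcal U_A,\qquad\mathcal U_1^\dagger\mathcal U_2=c+i\vec n\cdot\vec\tau,$$

with $r_4=0$ and $r_MQ_M=0$. The constraint gives $Q_4^2=\rho^4(\hat r\cdot\vec n)^2/r^2$, and $W=2\rho^2(1+c\tau^1)$.

Since $L$ is non-negative,

$$\mathrm{Tr}\,\varphi=\sup_{\chi=\chi^\dagger}\big(2\,\mathrm{Tr}\chi-\mathrm{Tr}\,\chi L\chi\big).\tag{18}$$

Only the components $\chi=\chi_0+\chi_1\tau^1$ are sourced. For these,

$$\mathrm{Tr}\,\chi L\chi=4\rho^2(\chi_0^2+\chi_1^2+2c\chi_0\chi_1)+2r^2\chi_1^2.$$

This gives $\mathrm{Tr}\,\varphi=\rho^{-2}+2c^2/(r^2+2\rho^2\vec n^2)$, in agreement with [9]. We add the $X^4$ mass term and use the equilibrium size (14). Then $\Omega$ cancels from that term, and

$$V=\frac{N_c^2}{M_0}\Big[\frac{c^2}{r^2+2\rho^2\vec n^2}+\frac{(\hat r\cdot\vec n)^2}{r^2}\Big]\ \ge0.\tag{19}$$

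The nucleon matrix elements are [5]

$$\begin{aligned}\langle4c^2\rangle&=1+\tfrac{16}9(\vec I_1\cdot\vec I_2)(\vec J_1\cdot\vec J_2),\\ \langle4(\hat r\cdot\vec n)^2\rangle&=1+\tfrac{16}9(\vec I_1\cdot\vec I_2)\big[2(\vec J_1\cdot\hat r)(\vec J_2\cdot\hat r)-\vec J_1\cdot\vec J_2\big].\end{aligned}$$

For $\rho\ll r\ll1$ they give

$$V_{NN}=\frac{N_c^2}{M_0r^2}\Big[\frac12+\frac89(\vec I_1\cdot\vec I_2)(\vec J_1\cdot\hat r)(\vec J_2\cdot\hat r)\Big]\ \ge\ \frac{N_c^2}{3M_0r^2}.\tag{20}$$

The core is repulsive in every channel, and $\zeta$ enters only through $M_0$. The attraction found in [8] for $\zeta>2$ came from using the negative value of $m''$ at the tip.

### 5.2 Any number of baryons

Let $r_0^2$ be the largest eigenvalue of $\sum_M(X^M-x_0^M)^2$, for any chosen center $x_0$. This measures the squared radius of the cluster. Every static configuration, whether or not it obeys the ADHM constraint, satisfies

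$$E\ \ge\ k\Big(M_0+\frac{N_c\Omega}{2}\Big)+\frac{N_c^2\,(k-2N_f)_+^2}{8N_fM_0\,r_0^2},\tag{21}$$

where $(x)_+=\max(x,0)$.

To prove this, let $P$ project onto the range of $W$, which has dimension $n\le2N_f$. We may assume $n\geq1$, since otherwise (18) is infinite. For $\chi=\alpha_1+\alpha_2(1-P)$ we have

$$\mathrm{Tr}\,\chi L\chi=\alpha_1^2\,\mathrm{Tr}W+2\alpha_2^2\,\mathrm{Tr}\,PX^M(1-P)X^M\le\alpha_1^2\,\mathrm{Tr}W+2nr_0^2\alpha_2^2.$$

Maximizing (18) over $\alpha_1$ and $\alpha_2$ gives

$$\mathrm{Tr}\,\varphi\ \ge\ \frac{k^2}{\mathrm{Tr}W}+\frac{(k-n)^2}{2nr_0^2}.\tag{22}$$

We insert this in (10), minimize over $\mathrm{Tr}W$ and use $n\le2N_f$. The result is (21).

For $N_f\ge2$, the first term of (21) is exactly $k$ times the classical baryon mass. It is the classical counterpart of the counting of $\omega$ quanta in [16]. So no many-body force in (8) can lower the classical energy below the $k$-baryon threshold. The second term is a repulsive core for $k>2N_f$, which holds even when the baryons overlap.

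## 6 Comparison with the instanton description

### 6.1 The identity

On the D8-branes, the Chern-Simons term couples the flavor potential $\mathcal A_0$ to the matrix $J$ of (11). To leading order the static Lagrangian density for $\mathcal A_0$ is $\frac{M_0}{8\pi^2}\mathrm{tr}(D_M\mathcal A_0)^2+N_c\,\mathrm{tr}\mathcal A_0J$. The Coulomb energy of the instanton is therefore

$$E_C=\frac{2\pi^2N_c^2}{M_0}\int d^4x\;\mathrm{tr}\,J(-D^2)^{-1}J.\tag{23}$$

By (12), the static energies of the two descriptions differ on the ADHM moduli space only in that $E_C$ replaces $E_A$.

We call ADHM data regular if $f(x)$ exists for all $x$. In that case $L$ is invertible [14]. **For all regular ADHM data, with any $k$ and $N_f$,**

$$\boxed{\;E_A=E_C+\frac{N_c^2}{1536\,\pi^2M_0}\int d^4x\;\mathrm{tr}\,(D_PF_{MN})^2.\;}\tag{24}$$

For one instanton, direct integration gives $\int\mathrm{tr}(D_PF_{MN})^2=384\pi^2/5\rho^2$. In units of $N_c^2/M_0\rho^2$, equation (24) then reads $\frac14=\frac15+\frac1{20}$. This is the factor $4/5$.

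### 6.2 Derivation

The proof has three steps. We solve for the potential, extract $E_A$ from its energy as a surface term, and identify the remainder.

#### 6.2.1 The electrostatic potential

Let $\sigma_M=(i\vec\tau,1)$ and $\bar\sigma_M=\sigma_M^\dagger$. Then $\sigma_M\bar\sigma_N=\delta_{MN}+i\eta^a_{MN}\tau^a$, and

$$\eta^a_{MN}\eta^a_{PQ}=\delta_{MP}\delta_{NQ}-\delta_{MQ}\delta_{NP}+\epsilon_{MNPQ}.\tag{25}$$

The ADHM matrix $\Delta$ has upper block $\omega$ and lower block $Y_M\sigma_M$, and obeys $\Delta^\dagger\Delta=f^{-1}$. Let $\psi$ be the lower $2k\times N_f$ block of an orthonormal basis of $\ker\Delta^\dagger$.

Write $y_M=Y_Mf$, and $\Phi_g=\psi^\dagger g\psi$ for any $k\times k$ matrix function $g$. The standard ADHM relations [14] are

$$\begin{gathered}\Pi\equiv\psi\psi^\dagger=1-Y_MfY_N\,\sigma_M\bar\sigma_N,\qquad D_M\psi=\Gamma_M\psi,\quad\Gamma_M=y_N\sigma_N\bar\sigma_M,\\ F_{MN}=2\eta^a_{MN}B_a,\qquad B_a=\psi^\dagger\tau^af\psi,\qquad J=B_aB_a/\pi^2.\end{gathered}\tag{26}$$

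All derivatives follow from

$$f_M\equiv\partial_Mf=2fy_M,\qquad\partial_My_N=-\delta_{MN}f+2y_Ny_M.\tag{27}$$

Using $\bar\sigma_M\sigma_P\bar\sigma_M=-2\bar\sigma_P$, we get $D^2\psi=-4f\psi$. Using also $\sigma_M\bar\sigma_N\sigma_P\bar\sigma_M=4\delta_{NP}$, we get

$$D^2\Phi_g=\psi^\dagger\big[\partial^2g-4\{f,g\}+8fY_MgY_Mf+2\Gamma_M^\dagger\partial_Mg+2(\partial_Mg)\Gamma_M\big]\psi.$$

For $g=\varphi$ the bracket equals $-4f^2$, because

$$\{f^{-1},\varphi\}-2Y_M\varphi Y_M=L\varphi=\mathbf 1.\tag{28}$$

For $g=f$ it equals $-16f^2+16fy_My_M+8fy_My_N\sigma_N\bar\sigma_M$. On the other hand, $\tau^a\Pi\tau^a=2\,\mathrm{tr}_2\Pi-\Pi$ gives

$$B_aB_a=\psi^\dagger\big(3f^2-2fy_My_M-fy_My_N\sigma_N\bar\sigma_M\big)\psi.$$

Hence

$$-D^2\Phi_\varphi=4\Phi_{f^2},\qquad-D^2\Phi_f=8B_aB_a-8\Phi_{f^2}.\tag{29}$$

Thus $\Phi=\Phi_f+2\Phi_\varphi$ solves $-D^2\Phi=8\pi^2J$. This solution is known from [17]. What we need is its energy.

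Define $(\Phi_1,\Phi_2)=\int\mathrm{tr}\,D_M\Phi_1D_M\Phi_2$, so that $E_C=N_c^2(\Phi,\Phi)/32\pi^2M_0$. Define also

$$I_1=\int\mathrm{tr}\,\Phi_{f^2}\Phi_f,\qquad I_2=\int\mathrm{tr}\,B_aB_a\Phi_f,\qquad I_3=-i\epsilon_{abc}\int\mathrm{tr}\,B_aB_bB_c.$$

Since $\psi=O(|x|^{-1})$, we may integrate by parts. Equation (29) gives

$$(\Phi_f,\Phi_\varphi)=4I_1,\qquad(\Phi_f,\Phi_f)=8I_2-8I_1,\qquad(\Phi_\varphi,\Phi_\varphi)=4\int\mathrm{Tr}\,\mathrm{tr}_2(f\Pi\varphi\Pi f).\tag{30}$$

#### 6.2.2 The surface term

We treat the last integral in the spirit of the Corrigan-Osborn formula for the norms of zero modes [14]. Introduce the antisymmetric tensor

$$T_{MN}=Y_M\varphi Y_N-Y_N\varphi Y_M-\epsilon_{MNPQ}Y_P\varphi Y_Q,\qquad\partial_MT_{MN}=3[Y_N,\varphi].$$

From (25)–(27),

$$4\,\mathrm{tr}_2(f\Pi\varphi\Pi f)=8f\varphi f-4(f_MY_M\varphi f+f\varphi Y_Mf_M)+2f_MT_{MN}f_N+2f_MY_P\varphi Y_Pf_M.$$

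The last two terms can be rewritten as

$$\begin{aligned}2f_MT_{MN}f_N&=\partial_M(fT_{MN}f_N-f_NT_{MN}f)+3f_M[Y_M,\varphi]f-3f[Y_M,\varphi]f_M,\\2f_MY_P\varphi Y_Pf_M&=2fY_M\varphi f_M+2f_M\varphi Y_Mf-f_Mf_M,\end{aligned}$$

where the second line uses (28). Adding the terms, we find

$$4\,\mathrm{tr}_2(f\Pi\varphi\Pi f)=-f_Mf_M+\partial_M\big(fT_{MN}f_N-f_NT_{MN}f-f\{Y_M,\varphi\}f\big).$$

Because $T_{MN}=O(|x|)$, only the last part of the current has a flux at infinity. It tends to $2x^M\varphi/|x|^4$, so its flux is $4\pi^2\varphi$. With $w_2=\mathrm{Tr}\,fy_Mfy_M$, this gives

$$(\Phi_\varphi,\Phi_\varphi)=4\pi^2\,\mathrm{Tr}\,\varphi-4\int w_2.$$

The surface term contributes exactly $E_A$ to $E_C$. Combining with (30), we obtain

$$E_A-E_C=\frac{N_c^2}{4\pi^2M_0}\Big(2\int w_2-I_1-I_2\Big).\tag{31}$$

#### 6.2.3 The remainder

We now show that the bracket in (31) equals $I_3/3$. Write

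$$K=\Pi f=K_0+K_a\tau^a,\qquad K_0=f-y_My_M,\qquad K_a=-i\eta^a_{MN}y_My_N,$$

and set

$$\begin{gathered}p_1=\mathrm{Tr}fK_0^2,\qquad p_2=\mathrm{Tr}fK_aK_a,\qquad p_3=\mathrm{Tr}K_0^3,\\ p_4=\mathrm{Tr}K_0K_aK_a,\qquad p_5=i\epsilon_{abc}\mathrm{Tr}K_aK_bK_c.\end{gathered}$$

After taking the spinor traces, the integrands of $I_1$, $I_2$ and $I_3$ are

$$\begin{aligned}\mathrm{Tr}\,\mathrm{tr}_2(fK^2)&=2p_1+2p_2,\\ \mathrm{Tr}\,\mathrm{tr}_2(\tau^aK\tau^aK^2)&=6p_3+2p_4-2p_5,\\-i\epsilon_{abc}\mathrm{Tr}\,\mathrm{tr}_2(\tau^aK\tau^bK\tau^cK)&=12p_3-12p_4+4p_5.\end{aligned}\tag{32}$$

To expand these, we denote a product of $y$'s by its pattern of contracted indices. For example, $[1212]=y_My_Ny_My_N$. Besides $w_2$, the traces that occur are

$$\begin{gathered}w_0=\mathrm{Tr}f^3,\qquad w_1=\mathrm{Tr}f^2[11],\\ c_1=\mathrm{Tr}f[1122],\qquad c_2=\mathrm{Tr}f[1212],\qquad c_3=\mathrm{Tr}f[1221],\\ d_1=\mathrm{Tr}[112233],\qquad d_2=\mathrm{Tr}[112332],\qquad d_3=\mathrm{Tr}[112323],\\ d_4=\mathrm{Tr}[121323],\qquad d_5=\mathrm{Tr}[123123],\\ e_1=\epsilon_{MNPQ}\mathrm{Tr}\,fy_My_Ny_Py_Q,\qquad e_2=\epsilon_{MNPQ}\mathrm{Tr}\,[11]y_My_Ny_Py_Q.\end{gathered}$$

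In terms of them,

$$\begin{aligned}p_1&=w_0-2w_1+c_1,&p_2&=c_3-c_2-e_1,\\p_3&=w_0-3w_1+3c_1-d_1,&p_4&=p_2-d_2+d_3+e_2,\\p_5&=-d_1+3d_3-3d_4+d_5-3e_2.\end{aligned}\tag{33}$$

The first four follow directly from the definitions and (25). For $p_5$, we evaluate $\frac12\mathrm{Tr}\,\mathrm{tr}_2(y_My_N\sigma_M\bar\sigma_N)^3$ in two ways. Substituting $y_My_N\sigma_M\bar\sigma_N=[11]-K_a\tau^a$ gives $d_1+3(d_2-d_3-e_2)-p_5$. Summing the fifteen signed pairings of six $\sigma$ matrices gives $2d_1+3d_2-6d_3+3d_4-d_5$. The $\epsilon$ part of that spinor trace drops out, because a cyclic shift of the $y$'s by one place reverses its sign.

By (32) and (33), the integrand of $6\int w_2-3I_1-3I_2-I_3$ is

$$\mathcal R=-36w_0+102w_1+6w_2-96c_1+28d_1-6d_2+12d_3-6d_4+2d_5.\tag{34}$$

This is a total derivative. Table 2 lists six currents with their divergences, computed from (27).

| Current $j_M$ | $\partial_Mj_M$ | Weight |
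|---|---|---|
| $\mathrm{Tr}\,f^2y_M$ | $-4w_0+4w_1+2w_2$ | $9$ |
| $\mathrm{Tr}\,fy_M[11]$ | $-5w_1-w_2+4c_1+2c_2+2c_3$ | $-16$ |
| $\mathrm{Tr}\,fy_Ny_My_N$ | $-2w_1-4w_2+4c_2+4c_3$ | $7$ |
| $\mathrm{Tr}\,y_M[1122]$ | $-6c_1-2c_3+4d_1+2d_2+4d_3$ | $7$ |
| $\mathrm{Tr}\,y_M[1212]$ | $-6c_2-2c_3+4d_3+4d_4+2d_5$ | $1$ |
| $\mathrm{Tr}\,y_M[1221]$ | $-2c_1-2c_2-4c_3+4d_2+4d_3+2d_4$ | $-5$ |

*Table 2: The weighted sum of the divergences equals $\mathcal R$.*

Each current is $O(|x|^{-5})$, so $\int\mathcal R=0$. Equation (31) becomes

$$E_A-E_C=\frac{N_c^2}{12\pi^2M_0}\,I_3.\tag{35}$$

Finally, with $[D_M,D_N]=iF_{MN}$, the Bianchi identity and the field equation give $D^2F_{MN}=-2i[F_{MP},F_{PN}]$. Using $\eta^a_{MN}\eta^b_{NP}\eta^c_{PM}=4\epsilon_{abc}$, we find

$$\int\mathrm{tr}(D_PF_{MN})^2=-4i\int\mathrm{tr}\,F_{MN}F_{NP}F_{PM}=128\,I_3.\tag{36}$$

Equations (35) and (36) prove (24).

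### 6.3 Two flavors

The identity shows that $E_C<E_A$ for every regular configuration. For $N_f=2$ it also gives a lower bound which is uniform in $k$:

$$\frac{27}{35}\ \le\ \frac{E_C}{E_A}\ <\ 1.\tag{37}$$

To derive it, write $B_a=B_{ab}\tau^b$ and $\beta^2=\frac13B_{ab}B_{ab}$. Then $J=3\beta^2\mathbf 1/\pi^2$, and

$$I_3=12\int\det B\le12\int\beta^3.$$

We also need the refined Kato inequality [18], whose proof is short in this case. At a given point, choose $x^4$ along the gradient of $\beta$. The field equation $\eta^a_{MN}D_MB_a=0$ expresses each $D_4B_i$ as a difference of two components $D_jB_a$ with $j\le3$. Different values of $i$ use different components. Hence $|DB|^2\ge\frac32|D_4B|^2\ge\frac92(\partial\beta)^2$. Since $\mathrm{tr}(D_PF_{MN})^2=32|DB|^2$, equation (36) gives $\int(\partial\beta)^2\le\frac89I_3$.

The Cauchy-Schwarz inequality now yields

$$(\Phi,\Phi)\ \ge\ \frac{(\Phi,\beta\mathbf 1)^2}{(\beta\mathbf 1,\beta\mathbf 1)}=\frac{\big(48\int\beta^3\big)^2}{2\int(\partial\beta)^2}\ \ge\ 9I_3.$$

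By (35), this says $E_C\ge\frac{27}8(E_A-E_C)$, which is (37). A single instanton has the ratio $28/35$, so the constant cannot be improved by more than $1/35$.

Combining (37) with (22) carries the many-body bound over to the instanton description. On the two-flavor moduli space, through order $\lambda^0$,

$$E_{\rm inst}\ \ge\ k\Big(M_0+\sqrt{\tfrac{27}{28}}\,\frac{N_c\Omega}{\sqrt5}\Big)+\frac{27}{35}\,\frac{N_c^2(k-4)_+^2}{16M_0r_0^2}.\tag{38}$$

One instanton has energy $M_0+N_c\Omega/\sqrt5$. At this order, the classical binding energy per baryon is therefore less than $2\%$ of $N_c\Omega/\sqrt5$, for every $k$.

## 7 Summary and discussion

Within the probe approximation, the D0-D4/D8 system has stable baryons at every D0 density. The value $\zeta=2$ marks a continuous transition in which the baryon leaves the tip. Beyond it, the matrix model (8) has the real, parity-doubled spectrum (15) and the repulsive core (20). Its energy obeys the bound (21) for all $k$.

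The factor $4/5$ is the simplest case of the identity (24). Adding one local operator to the D8-brane energy, with a coefficient independent of $k$ and $N_f$, makes the two static potentials agree on the whole regular moduli space. Since $E_A$ is algebraic, the identity also expresses the nonlocal Coulomb energy of any multi-instanton through a linear matrix equation and one local integral.

These results have several limitations. We took the background as given, and did not study its closed-string stability or the flavor backreaction. The metric for a real $\theta$ angle [19] corresponds to $-1<\zeta\le0$, so the positive $\zeta$ used here and in [6–12] is its continuation to imaginary $\theta$. Equation (17) has leading logarithmic accuracy, and the many-body bounds hold at leading order in $N_c$. Finally, the baryon size is comparable to the local string length. Equation (24) states exactly how the two descriptions differ, but deciding which is closer to the full string result would require a worldsheet calculation.
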